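\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Spm}{S_{\pm}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Tight lower bounds for slicing the hypercube\\ with $\pm1$ hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{slicing problem} asks how many hyperplanes are needed to cut every edge of the $n$-dimensional hypercube. For hyperplanes with normal vectors in $\{-1,1\}^n$, the answer has been known for more than thirty years to lie between $n/2$ and $n$.

We show that it is exactly $n$ whenever $n\not\equiv1\pmod 4$, and that it is $n-1$ or $n$ otherwise. The proof has two parts: (1) the \emph{parity method}, which shows that the edges of a single direction already require $2\lfloor n/2\rfloor$ hyperplanes, and (2) the \emph{antipodal method}, which finds an obstruction modulo $4$ in the case of equality.

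The first method also gives the exact number of such hyperplanes needed to slice all $d$-dimensional faces when $d\nmid n$. For integer coefficients of absolute value at most $C$, zeros included, a related argument raises the lower bound $n/(4C)$ of Sauermann and Xu to $n/(2C)$.
\end{abstract}

\section{Introduction}

A linear threshold gate on $n$ Boolean inputs is a hyperplane dividing the cube $Q_n=\{-1,1\}^n$ in two. The gate distinguishes two adjacent inputs when the hyperplane \emph{slices} the edge between them, that is, when the endpoints lie strictly on opposite sides. Parity changes value along every edge, so the first layer of a layered threshold circuit for parity has to slice all edges of $Q_n$ \cite{PS90}. The least number $S(n)$ of hyperplanes that do this has been studied since the work of O'Neil \cite{ONeil71}; see the survey of Saks \cite{Saks93}.

This paper concerns \emph{sign hyperplanes}, those with a normal vector in $\{-1,1\}^n$. They are the hyperplanes that bound Hamming balls, and they correspond to unweighted threshold gates reading one literal of every variable. Let $\Spm(n)$ be the least number of sign hyperplanes that slice all edges of $Q_n$. The hyperplanes between consecutive layers,
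\begin{equation}\label{eq:layers}
x_1+\dots+x_n=n+1-2r \qquad (r=1,\dots,n),
\end{equation}
show that $\Spm(n)\le n$. The question is whether anything is saved by using different sign patterns in different hyperplanes.

\subsection{Previous works and motivations}

With unrestricted coefficients there is a saving. Paterson sliced $Q_6$ with five hyperplanes (see \cite{Saks93}). Soiffer et al.\ \cite{Soiffer26} sliced $Q_{10}$ with eight, which gives $S(n)\le 4n/5+O(1)$. For $n\le5$ one has $S(n)=n$ (see \cite{Soiffer26} for references).

O'Neil's lower bound $S(n)=\Omega(\sqrt n)$ was improved by Yehuda and Yehudayoff \cite{YY21}, Klein \cite{Klein23}, Sauermann and Xu \cite{SX25} and Xie \cite{Xie26}. A bound of $\Omega(n/\log n)$ due to Wang and Zhang is reported in \cite{Random26}. It is conjectured that $S(n)=\Omega(n)$. The following linear bounds are known for restricted coefficients.

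\begin{enumerate}
\item With nonnegative coefficients, exactly $n$ hyperplanes are needed \cite{AZ90,GL94}.
\item With coefficients in $\{-1,1\}$, at least $n/2$ are needed. Paturi and Saks deduced this from the work of Alon, Bergmann, Coppersmith and Odlyzko on balancing sets of vectors \cite{ABCO88}; see \cite[Proposition 3.75]{Saks93}. It is still the bound quoted for this case in \cite{YY21,SX26,Soiffer26}.
\item With coefficients in $\{-C,\dots,C\}$, at least $n/(4C)$ are needed \cite{SX26}.
\end{enumerate}

The first bound holds because a monotone path between opposite corners crosses each hyperplane at most once. That argument fails when the signs are mixed, and in the second case a factor of two has remained between the lower and upper bounds.

\subsection{Contributions and techniques}

We remove this factor of two.

\begin{thm}\label{thm:main}
If $n\not\equiv1\pmod4$, then $\Spm(n)=n$. If $n\equiv1\pmod4$, then $\Spm(n)\in\{n-1,n\}$.
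\end{thm}

Thus the constant-factor savings of Paterson and of Soiffer et al.\ are impossible with sign hyperplanes. We also prove the following.

\begin{enumerate}
\item For $n\ge2$, exactly $2\lfloor n/2\rfloor$ sign hyperplanes are needed to slice the edges of one fixed direction (Corollary \ref{cor:direction}).
\item If $d<n$ and $d\nmid n$, exactly $\lfloor n/d\rfloor$ sign hyperplanes are needed to slice all $d$-dimensional faces (Corollary \ref{cor:faces}).
\item With coefficients in $\{-C,\dots,C\}$, at least $n/(2C)$ hyperplanes are needed to slice all edges (Theorem \ref{thm:bounded}).
\end{enumerate}

The proofs are short. Each turns a slicing family into a product of affine functions that vanishes on many vertices, and then bounds the degree of that product.

The \emph{parity method}. The midpoints of the edges in one direction form a cube of dimension $n-1$. The midpoints of those edges that a given sign hyperplane slices lie in one hyperplane of this smaller cube, and in one of its two parity classes. The family therefore splits into two disjoint parts, one for each class. The degree argument of \cite{ABCO88} shows that each part has at least $(n-1)/2$ members. That argument, including the splitting by parity, was devised in \cite{ABCO88} for covering vertices. Our gain comes from applying it to the midpoints in a single direction, where each slicing hyperplane is charged only once.

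The \emph{antipodal method}. For odd $n$ the parity method leaves open the value $n-1$. In that case both products attain the degree bound, which forces them to be homogeneous. Comparing their values at antipodal points gives a congruence for the thresholds of the hyperplanes. If equality holds in all $n$ directions, this congruence forces $n\equiv1\pmod4$.

Section \ref{sec:prelim} contains the definitions and the degree bound. Sections \ref{sec:parity} and \ref{sec:antipodal} develop the two methods and prove Theorem \ref{thm:main}. Section \ref{sec:bounded} treats bounded integer coefficients.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\one=(1,\dots,1)$. For $x\in Q_n$, let $x^j$ be the vertex obtained by changing the sign of $x_j$, and put $\chi(x)=x_1\cdots x_n$. The two \emph{parity classes} of $Q_n$ are $\{\chi=1\}$ and $\{\chi=-1\}$.

\subsection{Slicing and covering}

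\begin{definition}
Let $D\subseteq[n]$ and $y\in\{-1,1\}^{[n]\setminus D}$. The \emph{$D$-face over $y$} consists of the vertices that agree with $y$ outside $D$. Its dimension is $|D|$, and the $\{j\}$-faces are the \emph{edges in direction $j$}. The hyperplane $\langle a,x\rangle=t$ \emph{slices} a face if $\langle a,x\rangle-t$ takes both a positive and a negative value on its vertices.
\end{definition}

The largest and smallest values of $\langle a,x\rangle$ on the $D$-face over $y$ are $\sum_{j\notin D}a_jy_j\pm\sum_{j\in D}|a_j|$. This gives the following criterion.

\begin{fact}\label{fact:slab}
The hyperplane $\langle a,x\rangle=t$ slices the $D$-face over $y$ if and only if
\[
\Bigl|\sum_{j\notin D}a_jy_j-t\Bigr|<\sum_{j\in D}|a_j|.
\]
\end{fact}

\begin{definition}
An \emph{odd hyperplane} is given by an equation $\langle a,x\rangle=t$ in which every $a_j$ is an odd integer. The threshold $t$ is any real number. A family of hyperplanes \emph{covers} a set if its union contains that set.
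\end{definition}

Sign hyperplanes are odd. If $a_j$ is odd, changing the sign of $x_j$ changes $\langle a,x\rangle$ by $\pm2a_j\equiv2\pmod4$. Hence:

\begin{fact}\label{fact:mod4}
If all entries of $a$ are odd, then for every $x\in Q_n$
\[
\langle a,x\rangle\equiv n\pmod2
\qquad\text{and}\qquad
\langle a,x\rangle\equiv\langle a,\one\rangle+\chi(x)-1\pmod4 .
\]
In particular, an odd hyperplane meets at most one parity class.
\end{fact}

\subsection{Polynomials on the cube}

Every function $f:Q_N\to\mathbb R$ has a unique expansion
\[
f(y)=\sum_{T\subseteq[N]}\hat f(T)\prod_{j\in T}y_j .
\]
Its \emph{degree} is the largest $|T|$ with $\hat f(T)\ne0$. A product of $k$ affine functions has degree at most $k$, since the substitution $y_j^2=1$ does not raise degrees. The inequality in the next lemma comes from \cite{ABCO88}. We also need its case of equality.

\begin{lem}\label{lem:degree}
Let $f:Q_N\to\mathbb R$ have degree at most $k$. Suppose that $f$ vanishes on a parity class and is not identically zero. Then $2k\ge N$. If $2k=N$, then $f(-y)=(-1)^kf(y)$ for all $y\in Q_N$.
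\end{lem}

\begin{proof}
There is a sign $\varepsilon$ such that $\chi=\varepsilon$ wherever $f\neq0$. Thus $\chi f=\varepsilon f$. Multiplication by $\chi$ exchanges the monomials indexed by $T$ and by $[N]\setminus T$, so
\[
\hat f([N]\setminus T)=\varepsilon\hat f(T)\qquad\text{for all }T .
\]
If $\hat f(T)\ne0$, it follows that $|T|\le k$ and $N-|T|\le k$. Some such $T$ exists, so $2k\ge N$. If $2k=N$, every such $T$ has size exactly $k$, which gives the last assertion.
\end{proof}

\section{The parity method}\label{sec:parity}

We first determine how many odd hyperplanes are needed to cover a cube, and then reduce slicing to covering.

\subsection{Covers by odd hyperplanes}

For sign hyperplanes through the origin, the following lower bound is the balancing theorem of \cite{ABCO88}. Their proof allows arbitrary thresholds and odd coefficients, and we give it in that form.

\begin{lem}\label{lem:cover}
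Let $N\ge1$. Every cover of $Q_N$ by odd hyperplanes has at least $2\lceil N/2\rceil$ members. There is a cover of this size by sign hyperplanes.
\end{lem}

\begin{proof}
Fix a parity class, and let $\langle a_i,y\rangle=t_i$, $i\in[k]$, be the members of the cover that meet it. The function
\[
f(y)=\prod_{i=1}^k\bigl(\langle a_i,y\rangle-t_i\bigr)
\]
vanishes on this class. By Fact \ref{fact:mod4} it vanishes nowhere on the other class, which is nonempty. Lemma \ref{lem:degree} gives $k\ge\lceil N/2\rceil$. The same holds for the other class, and no hyperplane is counted twice.

For the construction, the $\lceil N/2\rceil$ hyperplanes $y_1+\dots+y_N=N-2r$, with $r\in[N]$ odd, cover the class $\chi=-1$. Replacing $y_1$ by $-y_1$ in their equations gives a cover of the other class.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:weight}
Let $D\subseteq[n]$ have size $d$, where $1\le d<n$. If the odd hyperplanes $\langle a_i,x\rangle=t_i$, $i\in[m]$, slice all $D$-faces of $Q_n$, then
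\[
\sum_{i=1}^m\sum_{j\in D}|a_{ij}|\ \ge\ 2\Bigl\lceil\frac{n-d}{2}\Bigr\rceil .
\]
\end{thm}

\begin{proof}
Put $N=n-d$ and identify $\{-1,1\}^{[n]\setminus D}$ with $Q_N$. For each $i$ let
\[
c_i=\sum_{j\in D}|a_{ij}|,\qquad u_i(y)=\sum_{j\notin D}a_{ij}y_j ,
\]
and let $R_i$ be the set of integers $b\equiv N\pmod2$ in the open interval $(t_i-c_i,t_i+c_i)$. Among any $c_i+1$ distinct integers of the same parity, two differ by at least $2c_i$. Hence $|R_i|\le c_i$.

Let $y\in Q_N$, and suppose that the $i$th hyperplane slices the $D$-face over $y$. By Facts \ref{fact:slab} and \ref{fact:mod4}, $u_i(y)\in R_i$. So the odd hyperplanes
\[
u_i(y)=b\qquad(i\in[m],\ b\in R_i)
\]
cover $Q_N$. There are at most $\sum_ic_i$ of them, and Lemma \ref{lem:cover} applies.
\end{proof}

\subsection{Lower bounds for edges}

\begin{cor}\label{cor:direction}
Let $n\ge2$ and $j\in[n]$. The least number of sign hyperplanes that slice all edges in direction $j$ is $2\lfloor n/2\rfloor$. In particular
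\[
2\lfloor n/2\rfloor\le\Spm(n)\le n .
\]
\end{cor}

\begin{proof}
Theorem \ref{thm:weight} with $D=\{j\}$ gives $m\ge2\lceil(n-1)/2\rceil=2\lfloor n/2\rfloor$.

Conversely, take the cover of $Q_{n-1}$ from Lemma \ref{lem:cover}, in the variables other than $x_j$. Replace each member $\langle s,y\rangle=b$ by $x_j+\langle s,y\rangle=b$. By Fact \ref{fact:slab}, these sign hyperplanes slice all edges in direction $j$. The bound $\Spm(n)\le n$ comes from \eqref{eq:layers}.
\end{proof}

\subsection{Lower bounds for faces}

\begin{cor}\label{cor:faces}
Let $1\le d<n$. The least number $m$ of sign hyperplanes that slice all $d$-dimensional faces of $Q_n$ satisfies
\[
\lceil n/d\rceil-1\le m\le\lfloor n/d\rfloor .
\]
If $d\nmid n$, it equals $\lfloor n/d\rfloor$.
\end{cor}

\begin{proof}
Theorem \ref{thm:weight} gives $md\ge n-d$, which is the lower bound.

For the upper bound, take the hyperplanes in \eqref{eq:layers} with $r$ divisible by $d$. Hyperplane $r$ separates the vertices with $r-1$ negative coordinates from those with $r$. On a $d$-dimensional face, the number of negative coordinates takes the values $h,h+1,\dots,h+d$ for some $0\le h\le n-d$. One of $h+1,\dots,h+d$ is divisible by $d$, and the corresponding hyperplane slices the face.
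\end{proof}

\section{The antipodal method}\label{sec:antipodal}

Corollary \ref{cor:direction} determines $\Spm(n)$ for even $n$. It also shows that, for odd $n$, a better bound has to use more than one direction.

Throughout this section $n=2k+1$ with $k\ge1$, and we suppose that $2k$ sign hyperplanes slice all edges of $Q_n$. We show that $k$ is even.

\subsection{Orienting the hyperplanes}

\begin{lem}\label{lem:normal}
Without changing the edges that they slice, we may take the hyperplanes to be the zero sets of functions
\[
\ell_i(x)=\langle s_i,x\rangle-t_i\qquad(i\in[2k]),
\]
where $s_i\in\{-1,1\}^n$, $t_i$ is an even integer, and
\begin{equation}\label{eq:orient}
\ell_i(x)\equiv\chi(x)\pmod4\qquad\text{for all }x\in Q_n .
\end{equation}
Then, if $\chi(x)=1$ and the $i$th hyperplane slices the edge $\{x,x^j\}$, we have $\ell_i(x)=1$ and $s_{ij}=x_j$.
\end{lem}

\begin{proof}
Every hyperplane slices some edge, since otherwise deleting it would contradict Corollary \ref{cor:direction}. At the endpoints of an edge, the values of $\langle s_i,x\rangle$ are consecutive odd integers. So $t_i$ lies strictly between two consecutive odd integers. Moving it to the even integer between them changes no sign on $Q_n$.

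Now $\ell_i$ takes odd values. After replacing $\ell_i$ by $-\ell_i$ if necessary, we have $\ell_i(\one)\equiv1\pmod4$. Fact \ref{fact:mod4} then gives \eqref{eq:orient}.

At the endpoints of an edge that it slices, $\ell_i$ takes the values $1$ and $-1$. By \eqref{eq:orient}, the value $1$ is taken at the endpoint $x$ with $\chi(x)=1$. Finally $2=\ell_i(x)-\ell_i(x^j)=2s_{ij}x_j$, so $s_{ij}=x_j$.
\end{proof}

\subsection{The case of equality}

For $j\in[n]$ and $\sigma\in\{-1,1\}$, let $B(j,\sigma)=\{i\in[2k]:s_{ij}=\sigma\}$.

\begin{lem}\label{lem:equality}
For all $j$ and $\sigma$,
\[
|B(j,\sigma)|=k
\qquad\text{and}\qquad
\sum_{i\in B(j,\sigma)}t_i\equiv0\pmod4 .
\]
\end{lem}

\begin{proof}
Write $B=B(j,\sigma)$. Identify a vertex $x$ having $x_j=\sigma$ with the vector $y\in Q_{2k}$ of its other coordinates, so that $\chi(x)=\sigma\chi(y)$. For $i\in B$ we have $s_{ij}x_j=1$, and we put
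\[
w_i(y)=\frac{\ell_i(x)-1}{2}=\frac12\Bigl(\sum_{h\ne j}s_{ih}y_h-t_i\Bigr),
\qquad
f(y)=\prod_{i\in B}w_i(y).
\]
If $\chi(y)=\sigma$, then $\chi(x)=1$. Some hyperplane slices $\{x,x^j\}$, and by Lemma \ref{lem:normal} its index $i$ lies in $B$ and satisfies $w_i(y)=0$. If $\chi(y)=-\sigma$, then every $w_i(y)$ is an odd integer by \eqref{eq:orient}. So $f$ vanishes on one parity class of $Q_{2k}$ and nowhere on the other.

Lemma \ref{lem:degree} gives $|B|\ge k$. This holds for both signs $\sigma$, and $B(j,1)$ and $B(j,-1)$ partition $[2k]$. Hence $|B|=k$.

The case of equality in Lemma \ref{lem:degree} now gives $f(-y)=(-1)^kf(y)$. Since $w_i(-y)=-(w_i(y)+t_i)$, this reads
\begin{equation}\label{eq:antipodal}
\prod_{i\in B}\bigl(w_i(y)+t_i\bigr)=\prod_{i\in B}w_i(y).
\end{equation}
Take $y$ with $\chi(y)=-\sigma$ and expand the left side. All $w_i(y)$ are odd and all $t_i$ are even. A term containing two or more of the $t_i$ is therefore divisible by $4$, and the term containing only $t_i$ is congruent to $t_i$ modulo $4$. Thus \eqref{eq:antipodal} gives $\sum_{i\in B}t_i\equiv0\pmod4$.
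\end{proof}

\subsection{Lower bound in odd dimension}

\begin{thm}\label{thm:odd}
Let $k\ge1$. If $2k$ sign hyperplanes slice all edges of $Q_{2k+1}$, then $k$ is even.
\end{thm}

\begin{proof}
The first part of Lemma \ref{lem:equality}, applied to every $j$, gives $\sum_is_i=0$. The second part, applied to one $j$ and both signs, gives $\sum_it_i\equiv0\pmod4$. Consequently
\[
\sum_{i=1}^{2k}\ell_i(\one)=-\sum_{i=1}^{2k}t_i\equiv0\pmod4 .
\]
By \eqref{eq:orient}, each term on the left is $1$ modulo $4$. So $2k\equiv0\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly $\Spm(1)=1$. For $n\ge2$, Corollary \ref{cor:direction} gives $\Spm(n)=n$ when $n$ is even, and $\Spm(n)\in\{n-1,n\}$ when $n$ is odd. If $n=2k+1\equiv3\pmod4$, then $k$ is odd, and Theorem \ref{thm:odd} excludes the value $n-1$.
\end{proof}

\section{Lower bounds for bounded integer coefficients}\label{sec:bounded}

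A hyperplane with an even coefficient can meet both parity classes, so the family no longer splits in two. We can still build a product that vanishes at an endpoint of every edge. Its degree is controlled by the standard bound on total influence in terms of degree \cite{NS94}.

\begin{lem}\label{lem:independent}
Suppose that $f:Q_n\to\mathbb R$ is not identically zero and vanishes at an endpoint of every edge. Then $f$ has degree at least $n/2$.
\end{lem}

\begin{proof}
By orthogonality of the monomials,
\[
0=2^{-n}\sum_{x\in Q_n}\sum_{j=1}^nf(x)f(x^j)=\sum_{T\subseteq[n]}(n-2|T|)\,\hat f(T)^2 .
\]
If the degree were less than $n/2$, the last sum would be positive.
\end{proof}

Sauermann and Xu \cite{SX26} replace each slicing hyperplane by $2C$ parallel hyperplanes, $C$ on each side. With Lemma \ref{lem:independent}, one side is enough.

\begin{thm}\label{thm:bounded}
Let $C$ be a positive integer. If $m$ hyperplanes with normal vectors in $\{-C,\dots,C\}^n$ slice all edges of $Q_n$, then $m\ge n/(2C)$.
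\end{thm}

\begin{proof}
Let the hyperplanes be $\langle a_i,x\rangle=t_i$. All values of $\langle a_i,x\rangle$ on $Q_n$ have the same parity. Replace $t_i$ by a nearest integer of the opposite parity. A value that was strictly above or strictly below $t_i$ remains so, and hence all edges are still sliced. Now $\ell_i(x)=\langle a_i,x\rangle-t_i$ is odd on $Q_n$. After changing signs we may assume $\ell_i(\one)>0$. Put
\[
f(x)=\prod_{i=1}^m\prod_{r=1}^C\bigl(\ell_i(x)+2r-1\bigr).
\]
Then $f(\one)>0$, and $f$ has degree at most $Cm$.

Every edge has an index $i$ such that $\ell_i$ is positive at one endpoint and negative at the other. These two odd values differ by at most $2C$. The negative one therefore belongs to $\{-1,-3,\dots,1-2C\}$, and $f$ vanishes at that endpoint. Lemma \ref{lem:independent} gives $Cm\ge n/2$.
\end{proof}

\section{Conclusions}

Theorem \ref{thm:main} leaves a gap of one hyperplane when $n\equiv1\pmod4$. Since $S(5)=5$, the first undecided case is $n=9$. A family of $n-1$ sign hyperplanes would have to satisfy Lemma \ref{lem:equality} in every direction. We expect that no such family exists, but we have not proved this.

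For coefficients in $\{-1,0,1\}$, Theorem \ref{thm:bounded} places the answer between $n/2$ and $n$. This class contains both the coordinate hyperplanes and the family \eqref{eq:layers}, and we do not know whether it permits any saving.

All our arguments rely on the integrality of the coefficients. They do not improve the lower bound for arbitrary real hyperplanes, and they leave the conjecture $S(n)=\Omega(n)$ open.

\end{document}
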